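# Closed Riemannian Manifolds with the Same Vietoris-Rips Barcodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study what the Vietoris-Rips barcodes of a closed Riemannian manifold, taken in all degrees and at all scales, say about its topology. We show that any two closed connected manifolds of the same dimension, orientability and Betti numbers carry smooth metrics with identical barcodes. We also show that any two homotopy equivalent closed manifolds carry metrics whose Vietoris-Rips filtrations are homotopy equivalent. This addresses an inverse problem of Lim, Mémoli and Okutan. The metrics are built from handle decompositions, with the handles of each index placed at a scale of their own.

## 1. Introduction

Topological data analysis describes a metric space through the changing topology of a family of complexes built on it. For a metric space $X$ and $r>0$, the *Vietoris-Rips complex* $\mathrm{VR}_r(X)$ has as simplices the nonempty finite subsets of diameter less than $r$. When $X$ is compact, the degree $j$ homology of this filtration over a field $\mathbb F$ is encoded by a *barcode* $\mathrm{barc}_j(X;\mathbb F)$ [LMO].

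If $M$ is a closed Riemannian manifold, then $\mathrm{VR}_r(M)\simeq M$ for small $r$ by Hausmann's theorem [H]. Hence the barcodes determine the Betti numbers of $M$, and the filtration determines its homotopy type. Larger scales carry further information, such as the filling radius [LMO], and one may hope that they reveal more of the topology.

Lim, Mémoli and Okutan ask how similar two compact metric spaces must be when their barcodes agree in every degree [LMO, Question 1]. They also ask when closeness of barcodes forces a homotopy equivalence [LMO, Section 9.4]. Using work of Wilhelm [W], they show that barcodes characterize the round sphere among manifolds of sectional curvature at least $1$.

In the negative direction, they deform the round $2$-sphere while keeping its filling radius, which is the endpoint of one bar. Equality of all barcodes is known for various finite spaces [OS, BHLLT] and for a circle with flares or trees attached [MO, LMO]. Mémoli and Zhou compare a torus with a wedge of spheres over an initial range of scales [MZ]. We know of no earlier pair of closed Riemannian manifolds that have the same barcodes without being homotopy equivalent.

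**Contributions and structure of the paper.** Throughout, manifolds and metrics are smooth, and closed manifolds are connected. We assume that the dimension $n$ is at least $3$. In lower dimensions, the topological hypotheses below already force a diffeomorphism.

Section 2 collects three tools for simplifying Vietoris-Rips complexes. In Section 3 we use them to attach handles so that the contribution of each handle does not depend on where it is attached. In Section 4 we deduce the following.

**Theorem 1.1 (Barcodes).** *Let $M,M'$ be closed $n$-manifolds and let $\mathbb F$ be a field. If $\mathbb F$ has characteristic $2$, assume that $M,M'$ are both orientable or both non-orientable. Then $M$ and $M'$ have the same Betti numbers over $\mathbb F$ if and only if they carry Riemannian metrics $g,g'$ such that*
$$\mathrm{barc}_j(M,g;\mathbb F)=\mathrm{barc}_j(M',g';\mathbb F)\quad\text{for all } j\ge0.$$
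*One pair of metrics works for all fields over which the Betti numbers agree.*

Thus barcodes determine neither the fundamental group nor the cohomology ring of a Riemannian manifold.

Invariants such as persistent cup products [CMSZ] and cohomology operations [MMZ] use more of the filtration. Call two filtrations *equivalent* if there are homotopy equivalences between their terms which commute up to homotopy with the inclusions. In Section 5 we prove:

**Theorem 1.2 (Filtrations).** *Two closed $n$-manifolds $M,M'$ are homotopy equivalent if and only if they carry Riemannian metrics $g,g'$ whose Vietoris-Rips filtrations are equivalent.*

In both theorems we can keep $g$ fixed and vary $g'$ in a one-parameter family whose diameter and volume tend to infinity. In particular, the Gromov-Hausdorff distance between the two manifolds can be arbitrarily large. Section 6 gives examples and states what remains open.

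## 2. Simplifying Vietoris-Rips complexes

Subsets of a metric space carry the restricted metric. We use the following result from [LMO]: for compact $X$, the map $H_j(\mathrm{VR}_r(X))\to H_j(\mathrm{VR}_{r'}(X))$ has finite rank when $r<r'$, a barcode exists, and its bounded bars have the form $(u,v]$. That rank counts the bars with $u<r$ and $v\ge r'$. Consequently, the ranks determine the barcode.

The three lemmas of this section are essentially known. We prove the forms that we need.

### 2.1. Crushing

The first lemma is a version of [H, Proposition 2.2].

**Lemma 2.1 (Crushing).** *Let $A\subseteq B$ be metric spaces. Let $H:B\times[0,1]\to B$ be continuous, with $H_0=\mathrm{id}$, $H_1(B)\subseteq A$ and $H_t(A)\subseteq A$. Assume that $d(H_tx,H_ty)\le d(x,y)$ whenever $d(x,y)<r$. Then $\mathrm{VR}_r(A)\hookrightarrow\mathrm{VR}_r(B)$ is a homotopy equivalence.*

*Proof.* On a finite subcomplex of $\mathrm{VR}_r(B)$, the diameters of simplices are bounded away from $r$. Hence $H_t$ and $H_{t'}$ restrict to contiguous simplicial maps when $|t-t'|$ is small. This deforms the subcomplex into $\mathrm{VR}_r(A)$, keeping its intersection with $\mathrm{VR}_r(A)$ inside $\mathrm{VR}_r(A)$. Whitehead's theorem gives the result. ∎

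### 2.2. Large scales

A geodesic space is *$\delta$-hyperbolic* if all quadruples of points satisfy
$$d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2\delta.$$
The next lemma is due to Rips [G]. Its proof removes dominated vertices by contiguity, as in [BM, MO].

**Lemma 2.2 (Rips).** *If $X$ is $\delta$-hyperbolic and $r>4\delta$, then $\mathrm{VR}_r(X)$ is contractible.*

*Proof.* Fix $o\in X$ and a finite set $S\subseteq X$. Let $x\in S$ be farthest from $o$. If $d(o,x)<r/2$, then $S$ is a simplex. Otherwise, take $x'$ on a geodesic from $x$ to $o$ with $d(x,x')=r/2$. For $y\in S$ with $d(x,y)<r$, hyperbolicity gives
$$d(x',y)\le\max\{d(x,y)-r/2,\ r/2\}+2\delta<r.$$
Hence the map replacing $x$ by $x'$ is contiguous to the inclusion of $\mathrm{VR}_r(S)$. It lowers the sum of the distances to $o$ by at least $r/2$. Repeating this step shows that the inclusion is null-homotopic. ∎

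### 2.3. Small scales

A compact Riemannian manifold is *collared* if its metric is a product near its boundary, which may be empty. A compact submanifold is *locally convex* if it contains every sufficiently short geodesic with endpoints in it.

**Lemma 2.3 (Hausmann's map).** *Let $P$ be collared, and fix finitely many locally convex submanifolds $A$, including $P$. There are $\varepsilon>0$ and a map $T:\mathrm{VR}_\varepsilon(P)\to P$ which sends each simplex into the convex hull of its vertices and restricts to a homotopy equivalence $\mathrm{VR}_s(A)\to A$ for each $A$ and each $s\le\varepsilon$.*

*Proof.* As in [H], choose a total order on $P$ and define $T$ on each simplex by iterated geodesic coning. Cover $P$ by finitely many small convex open balls, and let $\varepsilon$ be a Lebesgue number. Such balls exist because $P$ is convex in its double.

Let $O$ be a nonempty intersection of $A$ with some of the balls. Then $O$ is convex. Geodesic contraction to a point of $O$ is $1$-Lipschitz, by comparison with an upper curvature bound. Thus $O$ and $\mathrm{VR}_s(O)$ are contractible, the latter by Lemma 2.1, and $T$ maps $\mathrm{VR}_s(O)$ into $O$. The nerve lemma, applied to the resulting covers of $\mathrm{VR}_s(A)$ and $A$, finishes the proof. ∎

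## 3. Attaching handles at separated scales

### 3.1. Blocks and extensions

Let $D^m(u)$ be the Euclidean ball of radius $u$, and let $S^{k-1}$ be the unit sphere. Define
$$U_1(u)=D^{n-1}(u),\qquad U_k(u)=S^{k-1}\times D^{n-k}(u)\quad(2\le k\le n).$$

**Definition (Blocks).** A *block* $K$ of index $k$ is $U_k(1)\times[0,1]$ with a $k$-handle attached to the interior of its top face, with the new corners smoothed. For $k\ge2$ we attach along $S^{k-1}\times D^{n-k}(1/2)$. For $k=1$ we attach along two fixed discs, which gives an *untwisted* block and a *twisted* block.

Write $\partial_-K$ for the union of the bottom and side faces, so that $K/\partial_-K\simeq S^k$. On each block, fix a metric which agrees with that of $U_k(1)\times[0,1]$ near $\partial_-K$ and is a product near the top boundary.

Fix also two smooth nondecreasing functions $\omega$ and $\chi$ on $\mathbb R$. We require $\omega(t)=e^t$ for $t\le-1$, $\omega(t)\ge e^t$ for $t\le0$, and $\omega(t)=1$ for $t\ge-1/2$. We require $\chi(t)=0$ for $t\le0$ and $\chi(t)=1$ for $t\ge1$.

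Let $W$ be a connected collared $n$-manifold with connected boundary $(\Sigma,g_\Sigma)$, to which we wish to attach some $k$-handles. Given $R\ge3$, choose a metric $\gamma$ on $\Sigma$ such that the handles are attached as in the blocks, inside disjoint isometric copies of $U_k(R)$. This is possible for $k\geq 2$ by reparametrizing tubular neighborhoods. For $k=1$ it is possible after an isotopy of the feet, since $\dim\Sigma\ge2$.

Choose $\lambda>0$ with $g_\Sigma\le\lambda^2\gamma$. For a large number $\rho$, put $\tau=\log(\rho/\lambda)$. Let $\ell\ge0$.

**Definition (Extension).** The collared manifold $W^+$ is obtained by stacking three pieces:

1. The rescaled manifold $\rho^{-1}W$.
2. The *flare* $\Sigma\times[-\tau-\ell,0]$ with metric $dt^2+\gamma_t$, where
$$\gamma_t=(1-\chi(t+\tau))\,\rho^{-2}g_\Sigma+\chi(t+\tau)\,\omega(t)^2\gamma.$$
3. The *layer* $(\Sigma,\gamma)\times[0,1]$, with each copy of $U_k(1)\times[0,1]$ replaced by its block.

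The manifold $W^+$ is diffeomorphic to $W$ with the handles attached. For $t\ge-\tau$ we have $\omega(t)^2\gamma\ge\rho^{-2}g_\Sigma$, so $\gamma_t$ is nondecreasing in $t$. Consequently the *downward flow*
$$(x,t)\mapsto(x,\max\{t-\theta,-\tau-\ell\}),\qquad\theta\ge0,$$
extended by the identity on $\rho^{-1}W$, does not increase the length of any path that avoids the blocks.

We always take $\rho$ so large that
$$\tau\ge3,\qquad \mathrm{diam}(\rho^{-1}W)\le1,\qquad e^{2-\tau}\,\mathrm{diam}(\Sigma,\gamma)\le1. \tag{1}$$

### 3.2. Uniform hyperbolicity

The construction depends on a hyperbolicity bound that is independent of all the choices above, especially $R$.

**Lemma 3.1.** *There is $\delta$, depending only on the blocks, such that every extension $W^+$ is $\delta$-hyperbolic.*

*Proof.* We compare $W^+$ with the cone $\mathcal C=\Sigma\times(-\infty,0]$ with metric $dt^2+e^{2t}\gamma$.

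*The cone is uniformly hyperbolic.* We follow the computation in [BS, Section 7]. Put $h=e^{-t}$. Parametrizing the $\Sigma$-component of a path by arclength turns it into a path of the same length in the convex region $\{h\ge1\}$ of the hyperbolic upper half-plane. Conversely, geodesics of that region lift along minimizing geodesics of $\Sigma$. Hence, for points $p_i=(x_i,t_i)$,
$$2\cosh d(p_1,p_2)=\frac{d_\gamma(x_1,x_2)^2+h_1^2+h_2^2}{h_1h_2}.$$
Set $\Delta_{ij}=d_\gamma(x_i,x_j)+\max\{h_i,h_j\}$. Then $d(p_i,p_j)$ differs from $\log(\Delta_{ij}^2/(h_ih_j))$ by at most $\log4$.

The numbers $\Delta_{ij}$ satisfy the triangle inequality. If $\Delta_{13}$ is the smallest of $\Delta_{13},\Delta_{14},\Delta_{23},\Delta_{24}$, then $\Delta_{12}\le2\Delta_{23}$ and $\Delta_{34}\le2\Delta_{14}$. By symmetry, we always have
$$\Delta_{12}\Delta_{34}\le4\max\{\Delta_{13}\Delta_{24},\Delta_{14}\Delta_{23}\}.$$
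Taking logarithms shows that $\mathcal C$ is hyperbolic with an absolute constant.

*Comparison with the cone.* Define $\varphi:W^+\to\mathcal C$ by $(x,t)\mapsto(x,\min\{t,0\})$ on the flare and on the layer outside the blocks. Send each block to one point of its bottom face, and send $\rho^{-1}W$ to one point at height $-\tau-\ell$. Define $\psi:\mathcal C\to W^+$ by $(x,t)\mapsto(x,\max\{t,-\tau-\ell\})$.

Consider a path of length at most $1$ in either space. There are two cases.

- The path meets $\{t\le1-\tau\}$, where we include $\rho^{-1}W$ in this set. Then it stays in $\{t\le2-\tau\}$. By (1), the horizontal slices there have diameter at most $1$ in both spaces. The images of its endpoints are therefore at distance at most $2$.
- The path stays in $\{t>1-\tau\}$. There $\psi$ is $e$-Lipschitz, and $\varphi$ does not increase lengths outside the blocks. A path in $W^+$ of length at most $1$ meets at most one block, since $R\ge3$.

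Thus there is a constant $a$, depending only on the blocks, such that both maps send points at distance at most $1$ to points at distance at most $a$. After enlarging $a$, we also have $d(\psi\varphi(p),p)\le a$ for all $p$.

Both spaces are geodesic, so $\varphi$ is a quasi-isometric embedding with constants depending only on $a$. A geodesic space that embeds quasi-isometrically in a hyperbolic geodesic space is hyperbolic, with a constant depending only on the constants involved [BH, III.H.1.9 and III.H.1.22]. ∎

### 3.3. The Vietoris-Rips complexes of an extension

Fix $b>\max\{4\delta,1\}$. Define
$$h_i=i(b+1),\qquad u_0=1,\qquad u_i=u_{i-1}+(b+1)e^{h_i}.$$
From now on, $R=u_3+1$, and we take $\rho$ large enough that $\tau\ge h_3+3$.

For a block $K$ and $0\le i\le3$, let $B_i(K)$ be the union of $K$ and the points $(x,t)$ with $t\ge-h_i$ and $x$ in the corresponding copy of $U_k(u_i)$. The sets $B_3(K)$ are disjoint, and their Riemannian metrics depend only on the type of the block. Since $\omega\ge e^{-h_i}$ on $\{t\ge-h_i\}$,
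$$\text{a path of length at most $b$ starting in $B_{i-1}(K)$ stays in $B_i(K)$.}\tag{2}$$
Put $V=W^+\setminus\bigcup_KB_1(K)$.

**Proposition 3.2 (One extension).** *The following hold.*

1. *The inclusion $\rho^{-1}W\subseteq W^+$ is isometric.*
2. *For $s\ge b$, the complex $\mathrm{VR}_s(W^+)$ is contractible.*
3. *For $s\le b$, the inclusion $\mathrm{VR}_s(\rho^{-1}W)\subseteq\mathrm{VR}_s(V)$ is a homotopy equivalence, and*
$$\mathrm{VR}_s(W^+)/\mathrm{VR}_s(V)=\bigvee_KZ_s(K),$$
*where the filtration $Z_\bullet(K)$ depends only on the type of the block $K$.*
4. *There is $\varepsilon\in(0,1/8]$, independent of $\rho$ and $\ell$, such that for $s\le s'\le\varepsilon$ the square*
$$\begin{array}{ccc}\mathrm{VR}_s(\rho^{-1}W)&\to&\mathrm{VR}_s(W^+)\\ \downarrow&&\downarrow\\ \mathrm{VR}_{s'}(\rho^{-1}W)&\to&\mathrm{VR}_{s'}(W^+)\end{array}$$
*is a homotopy pushout. Its horizontal cofibers are homotopy equivalent to $\bigvee_KS^k$.*

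*Proof.* 1. Take a path joining two points of $\rho^{-1}W$. If it reaches the layer, it is longer than $\mathrm{diam}(\rho^{-1}W)$. Otherwise the downward flow moves it into $\rho^{-1}W$ without lengthening it.

2. This follows from Lemmas 2.2 and 3.1.

3. The downward flow preserves $V$. By (2), a shortest path between points of $V$ at distance less than $b$ avoids the blocks. Lemma 2.1 therefore gives the homotopy equivalence.

A simplex not contained in $V$ has a vertex in some $B_1(K)$, so it lies in $B_2(K)$. Whether two points of $B_2(K)$ are at distance less than $s$ is decided by paths in $B_3(K)$. The quotient is thus the wedge of the complexes
$$Z_s(K)=\mathrm{VR}_s(B_2(K))/\mathrm{VR}_s(B_2(K)\setminus B_1(K)),$$
each of which depends only on $B_3(K)$.

4. Let $W^{\rm top}$ be the union of the layer and $\Sigma\times[-1/4,0]$. Let $W^{\rm low}$ be the union of $\rho^{-1}W$ and $\Sigma\times[-\tau-\ell,-1/8]$. For $s\le1/8$, every simplex lies in one of these two sets. The downward flow shows that $\mathrm{VR}_s(\rho^{-1}W)\subseteq\mathrm{VR}_s(W^{\rm low})$ is a homotopy equivalence.

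The manifold $W^{\rm top}$ is collared and does not depend on $\rho$ or $\ell$. Its intrinsic and restricted metrics agree on distances below $1/8$, because the metric is a product for $-1/2\le t\le0$. By Lemma 2.3, there is $\varepsilon$ such that the pair
$$\big(\mathrm{VR}_s(W^{\rm top}),\ \mathrm{VR}_s(W^{\rm top}\cap W^{\rm low})\big)$$
is homotopy equivalent to $(W^{\rm top},\Sigma\times[-1/4,-1/8])$ for all $s\le\varepsilon$, compatibly with the inclusions. Gluing this pair to $\mathrm{VR}_s(W^{\rm low})$ gives both assertions. ∎

### 3.4. Staged metrics

We use the standard operations on handle decompositions [Mi]. Our decompositions have one $0$-handle and one $n$-handle, and the handles are attached in order of index. Let $W_k$ be the union of the handles of index at most $k$.

Each $\partial W_k$ with $k<n$ is connected. Indeed, for $k\le n-2$ the attaching spheres have codimension at least $2$, and $\partial W_{n-1}$ is a sphere.

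**Definition (Matched decompositions).** Decompositions of $M$ and $M'$ are *matched* if we are given a bijection between their handles which preserves the index and the twisting of $1$-handles.

Given matched decompositions, we build metrics on $M$ and $M'$ simultaneously. Give both $0$-handles a collared metric $dt^2+f(t)^2g_{S^{n-1}}$ with $f$ nondecreasing. By Lemma 2.1, their Vietoris-Rips complexes are contractible at all scales. For $k=1,\dots,n$, set
$$W_k=\rho_k\,W_{k-1}^+,\qquad r_k=b\rho_k,$$
where the extension uses the $k$-handles and $\rho=\rho_k$.

We choose the same $\rho_k$ for both manifolds. It must satisfy the requirements above for both of them, and also $\varepsilon_k\rho_k>r_{k-1}$ when $k\ge2$. Here $\varepsilon_k$ is given by Proposition 3.2(4) for both extensions. All these conditions hold for large $\rho_k$.

We take $\ell=0$, except in the last extension of $M'$, where $\ell$ is arbitrary. None of the choices depends on this last parameter. As $\ell\to\infty$, the diameter and volume of $M'$ tend to infinity.

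Each $W_k$ is isometrically embedded in $M$, and hence locally convex. Finally, choose $0<r_0\le\varepsilon_1\rho_1$ so small that Lemma 2.3 applies at scale $r_0$ to both manifolds and all their subspaces $W_k$.

Write $X^k_r=\mathrm{VR}_r(W_k)$. Let $V^k_r$ be the Vietoris-Rips complex of the rescaled set $V$ in the $k$-th extension, and put $G^k_r=X^k_r/V^k_r$. Primes denote the corresponding objects for $M'$. Proposition 3.2 gives the following.

**Corollary 3.3 (Separation of scales).**

- (a) *$X^k_r$ is contractible for $r\ge r_k$, and $X^0_r$ is contractible for all $r$.*
- (b) *For $r\le r_k$, the inclusion $X^{k-1}_r\subseteq V^k_r$ is a homotopy equivalence. In this range, the filtration $G^k_r=\bigvee_KZ_{r/\rho_k}(K)$ is the same for $M$ and $M'$.*
- (c) *For $r\le r_{k-1}$, the spaces $G^k_r$ are homotopy equivalent to $\bigvee_KS^k$, and the inclusions between them are homotopy equivalences.*
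- (d) *For $r\le r'\le r_k$, the space $X^n_{r'}$ is the homotopy pushout of $X^k_{r'}\leftarrow X^k_r\to X^n_r$.*

For (d), compose the squares of Proposition 3.2(4) for the indices $k+1,\dots,n$.

We call $[r_{k-1},r_k]$ the *$k$-th stage*. By (a) and (b), $G^k_{r_k}$ is contractible. The homotopy type of $X^n_r$ is constant before the first stage and trivial after the last.

## 4. Manifolds with the same Betti numbers

*Proof of Theorem 1.1.* Necessity follows from Hausmann's theorem.

For sufficiency, note that $M$ and $M'$ have the same orientability. Outside characteristic $2$, this is detected by the $n$-th Betti number.

**Matching the handles.** Add cancelling pairs of indices $(k,k+1)$, successively for $k=1,\dots,n-2$, so that the numbers $c_k$ of $k$-handles agree. The numbers $c_{n-1}$ then agree too, since the Euler characteristics do. In the non-orientable case, slide each untwisted $1$-handle over a twisted one.

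The decompositions are now matched, and all blocks of a given index have the same type. Give $M,M'$ the metrics of Section 3.4. These do not depend on $\mathbb F$.

We use reduced homology over $\mathbb F$. We will express the rank of
$$H_j(X^n_r)\to H_j(X^n_{r'}),\qquad r_0\le r\le r'\le r_n,$$
in terms of data common to the two manifolds.

**The cellular complex.** By Corollary 3.3(b,c), the groups $C_k=H_k(X^k_{r_0},X^{k-1}_{r_0})\cong\mathbb F^{c_k}$, for $1\le k\le n$, form a cellular chain complex. It computes the reduced homology of $X^n_{r_0}\simeq M$. The ranks of its differentials $\partial_k$ are therefore determined by the numbers $c_k$ and the Betti numbers.

By Corollary 3.3(d), the groups
$$A^k_j=H_j(X^n_r,X^k_r)$$
are independent of $r\le r_k$. They are the homology groups of the truncated complex $C_n\to\dots\to C_{k+1}$. So they vanish for $j\le k$, and their dimensions are the same for $M$ and $M'$.

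**Within a stage.** Let $r$ lie in the $k$-th stage, and assume $c_k>0$. If $c_k=0$, the terms involving $G^k$ below are simply zero. With $K$ the block of index $k$,
$$H_j(G^k_r)=H_j(Z_{r/\rho_k}(K))\otimes\mathbb F^{c_k}.$$
At $r=r_{k-1}$, the homology of $Z_{r/\rho_k}(K)$ is one-dimensional and lies in degree $k$. Let $z^k_r$ be the image of a generator at scale $r$. We have $z^k_{r_k}=0$.

Since $X^{k-1}_r$ is contractible, the sequence of the triple $(X^n_r,X^k_r,X^{k-1}_r)$ reads
$$A^k_{j+1}\to H_j(G^k_r)\to H_j(X^n_r)\to A^k_j\to H_{j-1}(G^k_r).\tag{3}$$
By naturality, the first map factors through its value at $r_{k-1}$. Hence it vanishes for $j\ne k$, and for $j=k$ its image is $z^k_r\otimes\mathrm{im}\,\partial_{k+1}$. We obtain a short exact sequence of persistence modules on this stage,
$$0\to Q_j(r)\to H_j(X^n_r)\to J_j(r)\to0,$$
whose outer terms are as follows.

- $Q_j(r)=H_j(G^k_r)$ for $j\ne k$, and $Q_k(r)=H_k(G^k_r)/(z^k_r\otimes\mathrm{im}\,\partial_{k+1})$. A change of basis in $\mathbb F^{c_k}$ shows that these modules are isomorphic for $M$ and $M'$.
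- $J_j(r)$ is a subspace of $A^k_j$, and the structure maps are inclusions. Its codimension is $\mathrm{rank}\,\partial_{k+1}$ if $j=k+1$ and $z^k_r\ne0$, and is zero otherwise.

Because the structure maps of $J_j$ are injective, for $r\le r'$ in this stage we have
$$\mathrm{rank}\big(H_j(X^n_r)\to H_j(X^n_{r'})\big)=\mathrm{rank}\big(Q_j(r)\to Q_j(r')\big)+\dim J_j(r).$$
The right side is the same for $M$ and $M'$.

**Across stages.** Let $r$ lie in the $k$-th stage and let $r'>r_k$. We have $H_j(X^n_{r_k})=A^k_j$, and the image of $H_j(X^n_r)$ in this group is $J_j(r)$. The rank is zero unless $k<j\le n$, so assume these inequalities.

For $k<i<j$, we have $H_j(G^i_{r_{i-1}})=0$. By (3), $H_j(X^n_{r_{i-1}})$ then injects into $A^i_j$. This injection factors through every scale of the $i$-th stage. It follows that $H_j(X^n_{r_k})\to H_j(X^n_{r'})$ is injective for $r'\le r_{j-1}$.

For $r'$ in the $j$-th stage, $A^j_j=0$. The map from scale $r_{j-1}$ to scale $r'$ is therefore
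$$C_j/\mathrm{im}\,\partial_{j+1}\to H_j(G^j_{r'})/(z^j_{r'}\otimes\mathrm{im}\,\partial_{j+1}),\qquad[v]\mapsto[z^j_{r'}\otimes v].$$
It is injective if $z^j_{r'}\ne0$ and zero otherwise. In particular, it is zero at $r'=r_j$.

Thus the rank from $r$ to $r'$ is either $\dim J_j(r)$ or $0$, and the choice depends only on $r'$ and the common filtration $G^j_\bullet$. All ranks agree for $M$ and $M'$, so the barcodes agree. ∎

## 5. Homotopy equivalent manifolds

We first adapt the handle decompositions to a homotopy equivalence. The stabilization below is of the kind used by Cockcroft and Swan [CS]. We identify each $W_k$, up to homotopy, with the $k$-skeleton of the associated cell complex.

**Lemma 5.1 (Matching a homotopy equivalence).** *If $M\simeq M'$, there are matched decompositions and a homotopy equivalence $f:M\to M'$ with $f(W_k)\subseteq W'_k$, such that each induced map*
$$\bigvee S^k\simeq W_k/W_{k-1}\to W'_k/W'_{k-1}\simeq\bigvee S^k$$
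*is homotopic to the identity.*

*Proof.* Start with any homotopy equivalence $f$.

**Degree one.** By adding a cancelling $(1,2)$-pair and sliding the new $1$-handle, we can create a $1$-handle representing any given element of the fundamental group. Do this in each manifold for the generators coming from the other. The $1$-handles then correspond under $f_*$. Their twistings agree, because $f$ preserves the orientation character. Deform $f$ to a cellular map sending each $1$-cell to its partner.

Let $f_\#$ be the induced map of integral cellular chain complexes. We may replace it by $f_\#+\partial\eta+\eta\partial$ for any chain homotopy $\eta$ vanishing in degrees at most $1$. Indeed, $\eta$ can be realized cell by cell by a homotopy of $f$ relative to the $1$-skeleton, since $\pi_{k+1}(W'_{k+1},W'_k)$ surjects onto $C_{k+1}(M')$.

**Middle degrees.** Suppose that $f_\#$ is an isomorphism below degree $k$, where $2\le k\le n-2$. As it is a homology isomorphism,
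$$C_k(M')=f_\#C_k(M)+\partial C_{k+1}(M').$$
Add to $M$ one cancelling $(k,k+1)$-pair for each $(k+1)$-cell of $M'$. Let $\eta$ send each new $k$-cell to the corresponding $(k+1)$-cell, and let it vanish on the other cells. This makes $f_\#$ surjective in degree $k$.

Its kernel $J$ in that degree is a direct summand. Add $\mathrm{rank}\,J$ cancelling $(k,k+1)$-pairs to $M'$. Now let $\eta$ be a projection $C_k(M)\to J$, followed by an identification of $J$ with the span of the new $(k+1)$-cells. This makes $f_\#$ an isomorphism in degree $k$ and does not change it in lower degrees.

**Top degrees.** In degree $n$, the map $f_\#$ is multiplication by an integer $m$. In the orientable case, $m=\pm1$.

In the non-orientable case, $m$ is odd. The boundary of the top cell of $M$ is $2v$ with $v$ primitive, since the torsion of $H_{n-1}(M;\mathbb Z)$ is $\mathbb Z/2$. Choose $\eta:C_{n-1}(M)\to C_n(M')\cong\mathbb Z$ with $\eta(v)=(1-m)/2$. This changes $m$ to $1$.

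Now $f_\#$ is a homology isomorphism which is bijective in every degree except possibly $n-1$. It is therefore bijective in that degree too.

**Bases.** For $2\le k\le n-1$, handle slides and reversals of core orientations realize every change of basis of $C_k(M')$, without changing the filtration $W'_\bullet$. Slides are available also for $k=n-1$: the complement of the attaching regions in $\partial W'_{n-2}$ is connected, because $\partial W'_{n-1}$ is a sphere.

After also orienting the top handle suitably, we may assume that $f_\#$ is the identity matrix in every degree. For $k\ge2$, homotopy classes of self-maps of $\bigvee S^k$ are determined by homology. This proves the lemma. ∎

*Proof of Theorem 1.2.* Necessity again follows from Hausmann's theorem.

For sufficiency, take the decompositions of Lemma 5.1 and the metrics of Section 3.4. The map $f$ induces homotopy equivalences $M/W_k\to M'/W'_k$. For $k=0$ this is clear. For $k\ge1$, the quotients are simply connected and their cellular chain complexes are identified by $f$.

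**The initial scale.** The map $T$ of Lemma 2.3 is a filtered homotopy equivalence $X^\bullet_{r_0}\to W_\bullet$, and similarly for $M'$. So $f$ gives a filtered map $F:X^\bullet_{r_0}\to X'^{\,\bullet}_{r_0}$.

Choose the total orders defining the two maps $T$ to agree on corresponding sets $B_3(K)$. Then they induce the same homotopy equivalence $G^k_{r_0}\to\bigvee_KK/\partial_-K$. By Lemma 5.1, the map of $G^k_{r_0}$ induced by $F$ is homotopic to the identity.

**Within a stage.** Put $Y^k=X^n_{r_0}/V^k_{r_0}$. This space contains $G^k_{r_0}$ and is homotopy equivalent to $M/W_{k-1}$. For $r$ in the $k$-th stage, define
$$\Pi^k_r=Y^k\cup_{G^k_{r_0}}G^k_r.$$
There are natural homotopy equivalences
$$\Pi^k_r\longrightarrow X^n_r/V^k_r\longleftarrow X^n_r.\tag{4}$$
The first comes from Corollary 3.3(d). The second holds because $V^k_r\simeq X^{k-1}_r$ is contractible.

The map $F$ induces a homotopy equivalence of pairs $(Y^k,G^k_{r_0})\to(Y'^{\,k},G^k_{r_0})$. By homotopy extension, we can deform it through maps of pairs until it is the identity on $G^k_{r_0}$. Extending by the identity of $G^k_r$ gives homotopy equivalences $\Pi^k_r\to\Pi'^{\,k}_r$ that commute with the inclusions.

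Through (4), these define homotopy equivalences $f_r:X^n_r\to X'^{\,n}_r$ that commute up to homotopy with the inclusions within the stage.

**Between stages.** For $1\le k<n$, we have defined $f_{r_k}$ twice. Both $\Pi^k_{r_k}$ and $\Pi^{k+1}_{r_k}$ are homotopy equivalent to $X^n_{r_0}/X^k_{r_0}$. For the first, collapse the contractible subcomplex $G^k_{r_k}$. For the second, use Corollary 3.3(b,c).

In both cases, (4) becomes
$$X^n_{r_0}/X^k_{r_0}\longrightarrow X^n_{r_k}/X^k_{r_k}\longleftarrow X^n_{r_k},$$
and $f_{r_k}$ corresponds, up to homotopy, to the map of $X^n_{r_0}/X^k_{r_0}$ induced by $F$. The two definitions are therefore homotopic.

Finally, extend the family to $r\le r_0$ using Lemma 2.3, and to $r\ge r_n$ using contractibility. The resulting maps form an equivalence of the two filtrations. ∎

## 6. Examples where persistence does not separate manifolds

**Example 6.1 (The same barcodes).** By Theorem 1.1, each of the following pairs carries metrics with the same barcodes in all degrees and over all fields:

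- $S^3$ and the Poincaré homology sphere;
- the $3$-torus and the connected sum of three copies of $S^1\times S^2$;
- $S^2\times S^2$ and $\mathbb{CP}^2\#\mathbb{CP}^2$.

In each pair, the two manifolds are not homotopy equivalent.

**Example 6.2 (Equivalent filtrations).** The lens spaces $L(7,1)$ and $L(7,2)$ are homotopy equivalent but not homeomorphic. By Theorem 1.2, they carry metrics with equivalent Vietoris-Rips filtrations. These metrics have the same barcodes, persistent cup products and persistent cohomology operations. The same holds for $S^7$ and any exotic $7$-sphere.

**Remark 6.3 (What remains open).** Our construction chooses the metrics on both manifolds. It does not decide whether a prescribed metric, such as the round metric on $S^n$, is determined by its barcodes without a curvature assumption. Theorem 1.1 also leaves out the comparison of an orientable manifold with a non-orientable one in characteristic $2$.
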